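\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{Coloring Delaunay-Edges by a Parity Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ackerman, Keszegh and P\'alv\"olgyi showed that the Delaunay-edges defined by a shrinkable family of pseudo-disks have a $4$-coloring in which no pseudo-disk with three or more points is monochromatic. Their proof depends on a drawing theorem established in a separate paper and on the Four Color Theorem.

We give a short proof that needs neither. Besides elementary plane topology it uses only the Hanani--Tutte theorem. We also show that four colors are necessary, and shorten the proof of the same authors' theorem on coloring all $t$-subsets.
\end{abstract}

\section{Introduction}

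The Four Color Theorem is a standard tool for coloring geometric hypergraphs: one encodes the constraints in a graph and shows that this graph is planar. We revisit a problem in which both steps can be done by simple means.

Let $S$ be a finite set of points in the plane and let $\F$ be a family of regions. The sets $F\cap S$ with $F\in\F$ are called \emph{hyperedges}, and those of size two are the \emph{Delaunay-edges}. They form the \emph{Delaunay-graph} on $S$. A region \emph{contains} a Delaunay-edge if it contains its two points. We call $\F$ a family of \emph{pseudo-disks} if its members are compact Jordan regions, any two of which have boundaries that are disjoint or meet in exactly two proper crossings.

\begin{definition}
The family $\F$ is \emph{shrinkable} with respect to $S$ if, for every hyperedge $A$ with $|A|\ge3$, each point of $A$ belongs to a hyperedge $A'\subset A$ of size $|A|-1$.
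\end{definition}

Our subject is the main theorem of Ackerman, Keszegh and P\'alv\"olgyi on Delaunay-edges.

\begin{theorem}[{\cite[Theorem 2]{AKP}}]\label{thm:main}
If $\F$ is a finite family of pseudo-disks, shrinkable with respect to a finite point set $S$, then the Delaunay-edges have a $4$-coloring in which every $F\in\F$ with $|F\cap S|\ge3$ contains two Delaunay-edges of different colors.
\end{theorem}

The proof in~\cite{AKP} has three stages. First, the Delaunay-graph is drawn without crossings so that each edge stays inside all pseudo-disks containing its endpoints. The existence of such a drawing is the main result of~\cite{KP}, where it is obtained by removing empty lenses, constructing curves that meet each boundary at most once, and inserting the edges one at a time. Second, this drawing is thickened and an auxiliary graph $J$ is embedded in it. Third, $J$ is colored by the Four Color Theorem.

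We keep the auxiliary graph, up to deleting redundant edges, but draw each Delaunay-edge \emph{arbitrarily} inside a pseudo-disk that defines it, and record only the parities of crossings. The pseudo-disks are never modified. This replaces the first two stages, including all of~\cite{KP}, by about a page. A reader who accepts the Four Color Theorem can stop there. We then observe that Euler's formula and one Kempe exchange suffice for the third stage.

It was asked in~\cite{AKP} whether fewer colors are enough. They are not.

\begin{theorem}\label{thm:tight}
Theorem~\ref{thm:main} is false for three colors, even if $\F$ consists of disks.
\end{theorem}

We also include a brief proof of the general result of~\cite{AKP} on coloring all $t$-subsets. For a family $\HH$ of halfspaces, an \emph{$\HH$-region} is a finite intersection of translates of members of $\HH$.

\begin{theorem}[{\cite[Theorem 1]{AKP}}]\label{thm:region}
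For all $t\ge2$ and $k,h\ge1$ there is an $m$ for which the following holds in every dimension $d$. If $\HH$ consists of $h$ halfspaces of $\mathbb R^d$ and $S\subset\mathbb R^d$ is finite, then the $t$-subsets of $S$ have a $k$-coloring in which all colors appear in every $\HH$-region with at least $m$ points of $S$.
\end{theorem}

\paragraph{Organization.}
Sections~\ref{sec:draw} and~\ref{sec:planar} reduce Theorem~\ref{thm:main} to $4$-coloring a planar graph, and Section~\ref{sec:kempe} colors this graph. Theorems~\ref{thm:tight} and~\ref{thm:region} are independent of that proof and are treated in Sections~\ref{sec:tight} and~\ref{sec:region}.

\subsection{Related work}

Buzaglo, Pinchasi and Rote~\cite{BPR} showed that two disjoint Delaunay-edges, drawn inside their defining pseudo-disks, cross an even number of times. By the Hanani--Tutte theorem the Delaunay-graph is therefore planar. Keszegh~\cite{Kes} applied this method to intersection hypergraphs. Lemma~\ref{lem:parity} extends the observation of~\cite{BPR} from edges to paths, and the new step is to transfer it to $J$. The lassos used for this are a form of van Kampen's finger moves~\cite{vK}. Section~\ref{sec:kempe} combines Kempe's treatment of vertices of degree four~\cite{Kempe} with standard discharging.

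More recent work by Biniaz et al.~\cite{Bin} and by Smorodinsky~\cite{Smo} concerns colorings of all pairs or tuples of points, a setting in which the colored sets need not be hyperedges.

\section{Coloring Delaunay-edges}

\subsection{Drawing the Delaunay-graph}\label{sec:draw}

Curves may intersect themselves. Suppose that neither of the curves $\alpha,\beta$ passes through an endpoint of the other. We write $\alpha\cdot\beta\in\mathbb Z_2$ for their usual intersection number modulo $2$: the parity of the number of crossings between sufficiently close generic polygonal approximations with the same endpoints. It does not depend on the approximations, is additive under concatenation, and vanishes for disjoint curves. We will use the following replacement rule.
\begin{itemize}
\item[(R)] Replacing a subcurve $\sigma$ of $\alpha$ by a curve $\sigma'$ with the same endpoints does not change $\alpha\cdot\beta$, provided that both endpoints of $\beta$ lie in one component of the complement of $\sigma\cup\sigma'$.
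\end{itemize}
Indeed, $\beta$ can be closed up by a curve in that component, and two closed curves in the plane cross evenly.

\begin{theorem}[Hanani--Tutte~\cite{Han,Tut}]\label{thm:HT}
Suppose that the vertices of a graph are drawn as distinct points of the plane, and each edge as a curve that joins its two vertices and avoids the others. If $\alpha\cdot\beta=0$ for any two edges $\alpha,\beta$ with no common vertex, then the graph is planar.\footnote{The theorem is usually stated for simple arcs in general position. A small perturbation and local removal of self-crossings produce such a drawing with the same parities. See~\cite{FKP} for this removal and for a proof of the theorem.}
\end{theorem}

Two pseudo-disks $F,F'$ are disjoint, nested, or have boundaries that cross twice. In each case $F\setminus F'$ is path-connected or empty, and the complement of $F\cup F'$ is connected. This is all that we need to know about pseudo-disks, and it is used only in the next lemma.

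\begin{lemma}\label{lem:parity}
The Delaunay-graph has a drawing on $S$ by polygonal curves in general position with the following property. Let $A,B$ be hyperedges, let $\alpha$ be a path of the graph with vertices in $A$ and endpoints outside $B$, and let $\beta$ be a path with vertices in $B$ and endpoints outside $A$. Then $\alpha\cdot\beta=0$.
\end{lemma}

\begin{proof}
Draw each Delaunay-edge $e$ inside some $F_e\in\F$ with $F_e\cap S=e$. Let $A=F\cap S$ and $B=F'\cap S$. For an edge $e$ of $\alpha$, the complement of $F_e\cup F$ is connected and contains the endpoints of $\beta$. So by (R) we may replace the curve of $e$ by a curve in $F$. Hence, in computing $\alpha\cdot\beta$, we may assume that $\alpha\subset F$, and likewise that $\beta\subset F'$. The endpoints of $\alpha$ lie in $F\setminus F'$, so by (R) again we may replace $\alpha$ by a curve in $F\setminus F'$. Now the two curves are disjoint, and thus $\alpha\cdot\beta=0$.

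Finally, replace the originally chosen curves by close generic polygonal approximations. This keeps all these parities.\qed
\end{proof}

\subsection{Coloring Delaunay-edges with respect to pseudo-disks}\label{sec:planar}

\begin{proof}[of Theorem~\ref{thm:main}]
By shrinkability, every hyperedge of size at least three contains one of size exactly three. Moreover, every hyperedge of size three is covered by the Delaunay-edges in it, so it contains at least two of them.

Define a graph $J$ whose vertices are the Delaunay-edges. For each hyperedge of size three, choose \emph{one} pair $qa,qb$ of Delaunay-edges in it and make them adjacent. We call this edge of $J$ a \emph{link} with \emph{center} $q$. It suffices to color $J$ properly with four colors.

\begin{proposition}\label{prop:planar}
The graph $J$ is planar.
\end{proposition}

\begin{proof}
Take the drawing of Lemma~\ref{lem:parity}. On each Delaunay-edge $e=pa$ choose an interior point $m_e$ that is not a crossing, and call it the \emph{midpoint}. It splits $e$ into two \emph{halves}, $e_p$ ending at $p$ and $e_a$ ending at $a$. We first arrange that
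\begin{equation}\label{eq:halves}
e_p\cdot g_r=0\qquad\text{for all halves $e_p,g_r$ with $e\ne g$ and $p\ne r$.}
\end{equation}

To add to a half of $e$ a \emph{lasso} around $m_g$, where $g\ne e$, insert a detour that runs to a tiny circle around $m_g$, goes around it once, and returns the same way. The detour avoids $S$ and all midpoints. Crossings on the way out and back cancel. Thus, among curves whose endpoints are midpoints or points of $S$, the parity changes exactly for those with one endpoint at $m_g$. In particular, the conclusion of Lemma~\ref{lem:parity} is preserved, and we can deal with each pair $e,g$ separately.

Write $e=pa$ and $g=rb$, where $p=r$ if the two edges share a point. Perform the following steps in order, skipping a step if the parity in question is already $0$.
\begin{itemize}
\item Add to $e_a$ a lasso around $m_g$, so that $e_a\cdot g_b=0$.
\item Add to $e_p$ a lasso around $m_g$, so that $e_p\cdot g_b=0$.
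\item Add to $g_r$ a lasso around $m_e$, so that $e_a\cdot g_r=0$.
\end{itemize}
No step alters a half that occurs in an earlier equation. If $p=r$, then \eqref{eq:halves} asks for nothing more. Otherwise $e$ and $g$ are disjoint hyperedges, so $e\cdot g=0$ by Lemma~\ref{lem:parity}. As $e\cdot g$ is the sum of the three parities above and $e_p\cdot g_r$, the latter vanishes too. This gives~\eqref{eq:halves}.

Now draw $J$. Place the vertex $e$ at $m_e$, and draw a link between $e$ and $g$ with center $q$ as $e_q$ followed by $g_q$. Let $\lambda,\lambda'$ be links with no common vertex. If their centers differ, then $\lambda\cdot\lambda'=0$ by~\eqref{eq:halves}. Otherwise $\lambda$ joins $qa$ to $qb$ and $\lambda'$ joins $qc$ to $qd$, where $a,b,c,d$ are distinct. Adding the four halves that end at $a,b,c,d$ extends the links to the paths $aqb$ and $cqd$, and by~\eqref{eq:halves} it does not change the parity. Therefore
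\[
\lambda\cdot\lambda'=(aqb)\cdot(cqd)=0,
\]
by Lemma~\ref{lem:parity} for the hyperedges $\{a,q,b\}$ and $\{c,q,d\}$. By Theorem~\ref{thm:HT}, $J$ is planar.\qed
\end{proof}

Hence $J$ is $4$-colorable, by the Four Color Theorem or by the elementary Proposition~\ref{prop:color} below.\qed
\end{proof}

\subsection{Coloring $J$ without the Four Color Theorem}\label{sec:kempe}

\begin{lemma}\label{lem:K4}
The links with a given center $q$ contain no subdivision of $K_4$.
\end{lemma}

\begin{proof}
Suppose that $qa,qb,qc,qd$ are the branch vertices of such a subdivision. In the drawing of Lemma~\ref{lem:parity},
\[
(aqb)\cdot(cqd)+(aqc)\cdot(bqd)+(aqd)\cdot(bqc)=1.
\]
Indeed, each crossing between two of the four edges is counted twice, and exactly one of the three pairs of paths crosses at $q$.

The subdivision contains vertex-disjoint paths from $qa$ to $qb$ and from $qc$ to $qd$. Associate the curve $xqy$ with the link joining $qx$ and $qy$. The curves along the first path concatenate to $aqb$, apart from edges traversed out and back, which do not affect parities. Those along the second path likewise give $cqd$. By Lemma~\ref{lem:parity}, each curve of the first kind has parity $0$ with each curve of the second kind. So the first term above is $0$. By symmetry so are the other two, a contradiction.\qed
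\end{proof}

\begin{proposition}\label{prop:color}
The graph $J$ is $4$-colorable.
\end{proposition}

\begin{proof}
Otherwise take a minimal subgraph $K$ that is not $4$-colorable, and embed it in the plane. By minimality $K$ is $2$-connected, so its faces are bounded by cycles, and all its degrees are at least four.

In fact they are at least five. If $v$ had degree four, then in a $4$-coloring of $K-v$ its neighbors $v_1,\dots,v_4$, in cyclic order, would have distinct colors, say $1,\dots,4$. By planarity there cannot be both a path in colors $1,3$ from $v_1$ to $v_3$ and a path in colors $2,4$ from $v_2$ to $v_4$. Exchanging two colors on the corresponding component of $v_1$ or $v_2$ would then free a color for $v$.

Call a vertex \emph{special} if it has degree five and at least four of its faces are triangles. We claim that \emph{the fifth face $f$ of a special vertex $v$ either has length $|f|\ge6$, or is a pentagon with at most three special vertices.}

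Let the triangles be $vv_iv_{i+1}$, $1\le i\le4$. A set of three points gives rise to at most one link, so the three Delaunay-edges in a triangle of $J$ have a common point, which is the center of all three links. Consecutive triangles share a link, so all links of the four triangles have the same center $q$. Suppose that $|f|\le5$, and let $Q$ be the path from $v_1$ to $v_5$ along $f$ that avoids $v$. Having at most three links, $Q$ contains a subpath that joins some $v_i$ and $v_j$ with $j\ge i+2$ and meets no other neighbor of $v$. Together with $v_i\dots v_j$ it forms a cycle through at least three neighbors of $v$, which with $v$ yields a subdivision of $K_4$. By Lemma~\ref{lem:K4}, some vertex $x$ of $Q$ does not contain $q$. In particular, $|f|\ne3$.

Write $v_1=qa$ and $v_5=qb$. If $|f|=4$, then $x=ab$, and $\{q,a,b\}$ gives rise to two links, which is impossible. So $f$ is a pentagon whose links do not all have the same center. Going around $f$, the center changes at two or more vertices. These are not special, as all links at a special vertex have the same center. The claim follows.

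Let every non-triangular face pay $1$ to each of its special vertices and $1/2$ to each of its other vertices. By the claim, every vertex of degree five receives at least $1$. Also, a quadrilateral pays $2$, a pentagon at most $4$, and a longer face $f$ at most $|f|$, so each face $f$ pays at most $2|f|-6$. Denoting by $n_5$ the number of vertices of degree five, we obtain
\[
\sum_v(6-\deg v)\le n_5\le\sum_f(2|f|-6).
\]
But by Euler's formula the left side exceeds the right side by $12$.\qed
\end{proof}

\subsection{Coloring Delaunay-edges with three colors}\label{sec:tight}

The example is a closed chain of diamonds, as in the Moser spindle.

\begin{proof}[of Theorem~\ref{thm:tight}]
Take five equally spaced rays $\rho_0,\dots,\rho_4$ from the origin, indexed cyclically. Let $a_i,b_i,c_i$ be the points of $\rho_i$ at distances $1,2,3$, and let $S$ consist of all these points except $a_0$ and $c_0$. The following sets can be cut out of $S$ by disks.
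\begin{itemize}
\item The sets $\{a_i,b_i\}$, $\{b_i,c_i\}$ and $\{a_i,b_i,c_i\}$ for $i\ne0$. Use the disks with diameters $a_ib_i$, $b_ic_i$ and $a_ic_i$.
\item All sets $\{b_i,b_{i+1}\}$, and $\{b_4,b_0,b_1\}$. Use the disks that touch the respective rays at $b_i,b_{i+1}$, and at $b_4,b_1$.
\item The sets $\{a_i,b_i,b_j\}$ and $\{c_i,b_i,b_j\}$ for $i\ne0$ and $j=i\pm1$. The disk circumscribed about the isosceles trapezoid $a_ib_ib_ja_j$ meets $\rho_i$ and $\rho_j$ in the segments $a_ib_i$ and $a_jb_j$. It misses the origin, and hence also the other three rays, which make angles of at least $108^\circ$ with the direction of its center. A small perturbation drops $a_j$ and keeps the other three points. The same works with $c$ in place of $a$.
\end{itemize}
Let $\F$ have one disk for each listed set, slightly enlarged to avoid tangencies. Each listed triple contains exactly two listed pairs, so $\F$ is shrinkable, and these two pairs must get different colors.

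For $i\ne0$, the edges $a_ib_i$ and $b_ic_i$ get two different colors, neither of which is available for $b_{i-1}b_i$ or $b_ib_{i+1}$. If there are only three colors, the last two edges are colored alike. Thus the whole pentagon $b_0\dots b_4$ has one color, and $\{b_4,b_0,b_1\}$ is monochromatic.\qed
\end{proof}

\section{Coloring all $t$-subsets with respect to $\HH$-regions}\label{sec:region}

In~\cite{AKP}, Theorem~\ref{thm:region} is reduced to boxes and to $t=2$, and pairs are then colored by the lengths of monotone paths. The same idea works without either reduction if we color by height in a partial order.

\begin{proof}[of Theorem~\ref{thm:region}]
For the $i$th halfspace choose a linear order $<_i$ of $S$ in which all its translates cut out initial segments. For $t$-subsets write $T\prec T'$ if $\max_i T\le_i\max_i T'$ for all $i$, with at least one inequality strict, where $\max_i$ refers to $<_i$. An $\HH$-region containing $T'$ then also contains $T$. The \emph{height} of $T$ is the size of a longest chain ending at $T$. Color $T$ by the minimum of $k$ and its height. The members of a longest chain ending at $T$ have heights $1,2,\dots$, so a region containing a set of height at least $k$ contains all colors.

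Put $r=k+t-1$ and $m=r^{2^{h-1}}$. By the Erd\H os--Szekeres theorem~\cite{ES}, every sequence of $n^2$ distinct numbers has a monotone subsequence of length $n$. Applying it $h-1$ times to $m$ points of a region, we find points $p_1<_1\dots<_1p_r$ that are monotone in each order. Consider the sets $\{p_1,\dots,p_{t-1},p_j\}$ for $t\le j\le r$. The maximum of such a set is $p_j$ in the increasing orders and $p_1$ in the decreasing ones. So these $k$ sets form a chain, and the last has height at least $k$.\qed
\end{proof}

The longer argument of~\cite{AKP} gives the better value $m=k^{2^{h-1}}+t-1$.

\section{Discussion}

The proof of Theorem~\ref{thm:main} applies to every shrinkable hypergraph whose Delaunay-graph has a drawing as in Lemma~\ref{lem:parity}. It does not reprove the drawing theorem of~\cite{KP}, which gives more geometric information than the coloring requires.

Theorem~\ref{thm:tight} determines the number of colors needed when all pseudo-disks with at least three points must be non-monochromatic. Its example uses a selected family of disks, each with at most three points. It therefore gives no lower bound for the family of all disks, or when three is replaced by a larger threshold.

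\end{document}
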